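\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bases}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\rank}{{\mathrm{rank}}}
\newcommand{\cl}{{\mathrm{cl}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{The number of indecomposable matroid base polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matroid is indecomposable if its base polytope cannot be cut into smaller
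matroid base polytopes. Such matroids are the subject of Lafforgue's rigidity
theorem, and Billera, Jia and Reiner used their quasisymmetric function to
detect small ones. The classical examples are binary matroids and finite
projective spaces. We show that indecomposable matroids
\begin{enumerate}
\item[$\bullet$] number $2^{\Theta(2^n/n^{3/2})}$ on $n$ elements, which is
at least a fixed power of the number of all matroids,
\item[$\bullet$] have the same logarithmic asymptotics as all matroids in each
fixed rank $r\geq 3$,
\item[$\bullet$] contain every matroid as a minor, and
\item[$\bullet$] are almost all non-algebraic.
\end{enumerate}
In particular, every matroid base polytope is a face of an indecomposable one.
The polytopes we construct cannot even be covered by smaller matroid base
polytopes, so the results apply equally to coherent and to arbitrary
decompositions.
\end{abstract}

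\maketitle
\tableofcontents

\section{Definition and number of indecomposables}
\label{definition-section}

Let $M$ be a matroid of rank $r$ on an $n$-element set $E$, with bases
$\bases(M)$. Our reference for matroid theory is \cite{Oxley}. The
\emph{base polytope} $Q(M)\subset\RR^E$ is the convex hull of the
characteristic vectors of the bases. As in \cite[\S 7]{BJR}, a
\emph{decomposition} of $Q(M)$ writes it as a union of smaller matroid base
polytopes that meet along common faces, and $M$ is \emph{indecomposable} if
there is no decomposition. It will cost nothing to ask for more.

\begin{defn}
Call $M$ \emph{strongly indecomposable} if $Q(M)$ is not a union of matroid
base polytopes properly contained in it. Let $i(n,r)$ be the number of
connected, strongly indecomposable matroids of rank $r$ on $\{1,\ldots,n\}$,
and let $m(n,r)$ be the number of all matroids of rank $r$ on this set. Put
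$i(n):=\sum_r i(n,r)$ and $m(n):=\sum_r m(n,r)$.
\end{defn}

A \emph{weak image} of $M$ will always mean a matroid $M'$ on $E$ with
$\bases(M')\subseteq\bases(M)$. Equivalently, $Q(M')\subseteq Q(M)$.

\begin{example}
\label{first-examples}
A connected matroid of rank $2$ is indecomposable exactly when it has three
parallel classes (compare \cite[\S 7]{BJR}). Hence $i(n,2)\leq 3^n$, while
$\log m(n,2)\sim n\log n$.

Lucas \cite{Lucas} showed that the proper weak images of a connected binary
matroid are disconnected. Their polytopes have smaller dimension, so connected
binary matroids are strongly indecomposable. There are at most $2^{n^2}$ of
these.
\end{example}

These examples might lead one to expect that indecomposable matroids are
scarce, and that they owe their existence to some algebraic structure. Our main
result says otherwise.

\begin{theorem}
\label{main-theorem}
As $n\to\infty$,
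$$
\left(\frac14-o(1)\right)\frac1n\binom{n}{\lfloor n/2\rfloor}
\;\leq\;\log_2 i(n)\;\leq\;\log_2 m(n)\;\leq\;
\bigl(2+o(1)\bigr)\frac1n\binom{n}{\lfloor n/2\rfloor}.
$$
In particular, $i(n)\geq m(n)^{1/8-o(1)}$.
\end{theorem}

The last inequality in the display is the theorem of Bansal, Pendavingh and
van der Pol \cite{BPP}. The first is what we prove.

The method is set up in Sections~\ref{minimal-section} and
\ref{stable-section}. It is easiest to see at work when the rank is fixed,
where it gives the sharp exponent (Theorem~\ref{fixed-rank-theorem}) and shows
that every matroid is a minor of an indecomposable one
(Theorem~\ref{universality-theorem}). The proof of Theorem~\ref{main-theorem}
needs a further local argument and is given in the Appendix
(Section~\ref{appendix}).

\section{Minimal uniformly dense matroids}
\label{minimal-section}

We never analyze a decomposition. Instead we follow a single point of the
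polytope.

Let $0<r<n$. Recall that $M$ is \emph{uniformly dense} if $Q(M)$ contains the
point $(r/n,\ldots,r/n)$, or equivalently, if
$|F|\leq \frac nr\,\rank(F)$ for every flat $F$. Such a matroid has no loops or
coloops, its dual is uniformly dense, and each of its cocircuits has at least
$n/r$ elements.

\begin{proposition}
\label{minimal-prop}
Every uniformly dense matroid has a weak image that is uniformly dense and
strongly indecomposable.
\end{proposition}

\begin{proof}
Choose a uniformly dense weak image $M$ with as few bases as possible. If
$Q(M)=\bigcup_j Q(M_j)$, then some $Q(M_j)$ contains $(r/n,\ldots,r/n)$. This
$M_j$ is a uniformly dense weak image of $M$, so $M_j=M$.
\end{proof}

Passing to this weak image usually destroys most of the matroid. For instance,
$U_{r,2r}$ has among its uniformly dense weak images a direct sum of $r$
parallel pairs. Our task is to find matroids for which \emph{every} uniformly
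dense weak image retains a great deal of information.

The weak point of a degenerate matroid is the following. For any $F\subseteq E$,
\begin{equation}
\label{product}
\{B'\cup B'' : B'\in\bases(M|F),\ B''\in\bases(M/F)\}\subseteq\bases(M).
\end{equation}
When both factors are large, the family on the left has many more members than
it takes bits to describe. A sparse random collection of $r$-sets therefore
meets all such families at once. If we forbid these $r$-sets to be bases, then
no weak image can have such a subset $F$.

To see that the factors are large we will use a greedy count.

\begin{lemma}
\label{greedy-lemma}
If every flat of rank less than $j$ misses at least $d$ elements of a set $W$,
then $W$ contains at least $d^j/j!$ independent sets of size $j$.
\end{lemma}

\begin{proof}
Choose the elements one at a time, each outside the closure of the previous
ones.
\end{proof}

\section{Stable sets}
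\label{stable-section}

The \emph{distance} between two $r$-sets $X,X'$ is $|X\setminus X'|$. They are
\emph{adjacent}, or \emph{neighbors}, if it is $1$, and we then write
$X'=X-x+y$. A family of $r$-sets is \emph{stable} if no two members are
adjacent. We will often use the following observation: the members $X-x+y$ of a
stable family that are adjacent to a given $X$ have distinct $x$'s and distinct
$y$'s. In particular there are at most $r$ of them.

Say that a matroid \emph{avoids} a family if no member of the family is a base.
A base is \emph{free} if all of its neighbors are bases. The next lemma is the
familiar inverse of relaxing circuit-hyperplanes.

\begin{lemma}
\label{tighten-lemma}
If $0<r<n$ and $S$ is a stable family of free bases of $M$, then
$\bases(M)\setminus S$ is the set of bases of a matroid.
\end{lemma}

\begin{proof}
The family is nonempty, since it contains the neighbors of any member of $S$.
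Let $B,B'$ belong to it, and let $x\in B\setminus B'$. Choose
$y\in B'\setminus B$ with $B-x+y\in\bases(M)$. If $B-x+y\in S$, then
$B-x+y\neq B'$, so there is another element $y'\in B'\setminus B$. The set
$B-x+y'$ is a neighbor of $B-x+y$, hence is a base of $M$ outside $S$.
\end{proof}

Taking $M=U_{r,n}$ gives the \emph{sparse paving} matroid $M_S$ whose nonbases
are the members of $S$. Its only dependent proper flats are the members of $S$,
so it is uniformly dense whenever $2\leq r\leq n-2$.

\begin{lemma}
\label{hitting-lemma}
Let $V$ be the vertex set of a finite graph with all degrees at most $\Delta$,
where $\Delta\geq1$, and let $0<p\leq 1/(8\Delta)$. There is a random stable set
$T\subseteq V$, of expected size at most $p|V|$, such that
$$
\Pr[\,T\cap\FF=\emptyset\,]\leq 2e^{-p|\FF|/2}
\qquad\text{for every }\FF\subseteq V.
$$
\end{lemma}

\begin{proof}
Order $V$, and mark each vertex independently with probability $p$. Call a
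vertex \emph{open} if none of its earlier neighbors is marked. Let $T$ be the
set of marked open vertices.

Let $d(v)\leq\Delta$ be the number of neighbors of $v$ in $\FF$. At most
$Z:=\sum_{v\text{ marked}}d(v)$ vertices of $\FF$ fail to be open. Since
$e^t\leq 1+2t$ on $[0,1]$, the expectation of $e^{Z/\Delta}$ is at most
$\prod_v(1+2p\,d(v)/\Delta)\leq e^{2p|\FF|}$. Hence
$$
\Pr[\,Z\geq|\FF|/2\,]\leq e^{2p|\FF|-|\FF|/(2\Delta)}\leq e^{-2p|\FF|}.
$$
Whether a vertex is open is decided by the earlier marks. So the probability
that $\FF$ has at least $|\FF|/2$ open vertices, none of them marked, is at
most $(1-p)^{|\FF|/2}$.
\end{proof}

\section{Behavior in fixed rank}
\label{fixed-rank-section}

In this section and the next, $r\geq3$ is fixed and $n\to\infty$. Put
$$
p:=\frac{1}{n\log n},\qquad t:=\lceil 2^r\log^3 n\rceil .
$$
The count needs only the case $W_0=E$, $h=0$ of the following proposition. The
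general case is used in Section~\ref{universality-section}.

\begin{proposition}
\label{small-flats}
Fix $h\geq0$. Let $W_0,W_1,\ldots,W_h$ be disjoint subsets of $E$ with
$|E\setminus W_0|\leq n/(2r)$. Let $V$ be a family of $r$-sets that contains
all $r$-subsets of $W_0$ and, for each $a\geq1$, all $r$-subsets of
$W_0\cup W_a$ having at most $r-2$ elements in $W_a$. Let $T\subseteq V$ be the
random stable family of Lemma~\ref{hitting-lemma}.

With probability $1-o(1)$, every uniformly dense matroid of rank $r$ on $E$
that avoids $T$ has these properties:
\begin{enumerate}
\item[(i)] each proper flat has at most $t$ elements in $W_0$, and
\item[(ii)] each flat of rank at most $r-2$ has at most $t$ elements in each
$W_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{hitting-lemma} applies with $\Delta=rn$. Let $M$ be uniformly dense,
and suppose that (i) or (ii) fails for the set $W_a$, where $0\leq a\leq h$.
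Let $j$ be least such that some flat $F$ of rank $j$ has
$$
k:=|F\cap W_a|>2^j\log^3n .
$$
Then $1\leq j\leq r-1$, and $j\leq r-2$ if $a\geq1$. Put $A:=F\cap W_a$.

By the choice of $j$, a flat of smaller rank contains fewer than $k/2$ elements
of $A$. Lemma~\ref{greedy-lemma} shows that $M':=M|A$ has rank $j$ and at least
$(k/2)^j/j!$ bases. Every proper flat of $M$ misses at least $n/r$ elements of
$E$, and hence at least $n/(2r)$ elements of $W_0$. So
$M'':=(M/A)|(W_0\setminus A)$ has rank $r-j$ and $\Omega(n^{r-j})$ bases. The
unions of a base of $M'$ with a base of $M''$ form a family
$\FF\subseteq V\cap\bases(M)$ with
$$
p|\FF|=\Omega\bigl(k^jn^{r-j-1}/\log n\bigr).
$$

We count the families $\FF$ that can arise for given $a,j,k$. In a matroid of
rank $j\geq2$, the pairs that complete a given $(j-2)$-set to a base form a
complete multipartite graph together with isolated vertices. This gives
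$m(k,j)\leq(k+1)^{k^{j-1}}$, and similarly for $M''$ when $r-j\geq2$. If $M'$
or $M''$ has rank $1$, then it is loopless and so is determined by $A$. (For
$M''$, note that $j=r-1$ forces $a=0$, so that $W_0\setminus A$ is disjoint
from $F$.) There are at most $n^k$ choices of $A$. The logarithm of the number
of families is therefore
$$
O\bigl((k+k^{j-1}+n^{r-j-1})\log n\bigr)=O\bigl(k^{j-1}n^{r-j-1}\log n\bigr).
$$
Here we used $k^{j-1}n^{r-j-1}\geq k^{r-2}\geq k$, which is where $r\geq3$
enters.

As $k>\log^3n$, this logarithm is $o(p|\FF|)$. By Lemma~\ref{hitting-lemma},
the probability that $T$ misses one of these families is
$\exp(-\Omega(\log^2n))$. There are $O(n)$ triples $(a,j,k)$, so with
probability $1-o(1)$ the family $T$ meets every possible $\FF$. In that case
$M$ does not avoid $T$.
\end{proof}

Let $s(n,r)$ be the number of stable families of $r$-subsets of $E$. Pendavingh
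and van der Pol \cite{PP} proved that, for fixed $r\geq3$,
\begin{equation}
\label{PP-equation}
\log s(n,r)\sim\log m(n,r)\sim\frac{\log n}{n}\binom nr .
\end{equation}

\begin{theorem}
\label{fixed-rank-theorem}
For every fixed $r\geq3$,
$$
\log i(n,r)\sim\log m(n,r)\sim\frac{\log n}{n}\binom nr .
$$
\end{theorem}

\begin{proof}
Apply Proposition~\ref{small-flats} with $W_0=E$. By Markov's inequality we may
fix a $T$ that satisfies its conclusion and has
$|T|\leq 2p\binom nr=O(n^{r-1}/\log n)$.

Given a stable family $S$, remove the members adjacent to a member of $T$, and
then add $T$. The result $S^*$ is stable. By Proposition~\ref{minimal-prop},
$M_{S^*}$ has a uniformly dense, strongly indecomposable weak image $M$. It
avoids $T$, so its proper flats have at most $t$ elements. It is connected,
because a disconnected loopless matroid is the union of two proper flats.

It remains to bound the number of $S$ that lead to the same $M$. Put
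$K:=\binom n{r-1}$. Every nonbase $X$ of $M$ has an element $x\in\cl(X-x)$, so
$M$ has at most $tK$ nonbases. The family $S\cap S^*$ consists of at most $K$
of them, which leaves at most $(et)^K$ possibilities. The family
$S\setminus S^*$ has at most $r|T|$ members, which leaves $\exp(O(n^{r-1}))$
possibilities. Thus
$$
\log i(n,r)\geq\log s(n,r)-O(n^{r-1}\log\log n),
$$
and \eqref{PP-equation} completes the proof.
\end{proof}

Example~\ref{first-examples} shows that the first asymptotic equality fails for
$r=2$.

\section{Universality}
\label{universality-section}

Indecomposability puts no constraint on the minors of a matroid, even in rank
$3$.

\begin{theorem}
\label{universality-theorem}
Every simple matroid $N$ of rank $r\geq3$ is a restriction of a connected,
strongly indecomposable matroid of rank $r$. Consequently, every matroid is a
minor of a strongly indecomposable matroid, and every matroid base polytope is,
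up to translation, a face of an indecomposable one.
\end{theorem}

\begin{proof}
Let $D$ be the ground set of $N$, and let $H_1,\ldots,H_h$ be its hyperplanes.
For large $n$, let $E=D\sqcup W_0\sqcup\cdots\sqcup W_h$ have $n$ elements,
with $|W_a|=\lfloor n/(4rh)\rfloor$ for $a\geq1$.

Place the elements of $W_a$ freely on $H_a$, and those of $W_0$ freely in the
whole matroid. Precisely, put $G_e:=\{e\}$ for $e\in D$, put $G_e:=H_a$ for
$e\in W_a$ with $a\geq 1$, and put $G_e:=D$ for $e\in W_0$. Let $M_1$ be the
matroid on $E$ in which $X$ is independent when
$$
\rank_N\Bigl(\bigcup_{e\in X'}G_e\Bigr)\geq|X'|\qquad\text{for all }X'\subseteq X;
$$
see \cite[\S 11.2]{Oxley}. Then $M_1|D=N$, and $H_a\cup W_a$ has rank $r-1$.

Let $V$ consist of the $r$-sets with at most one element in $D$ and at most
$r-2$ elements in each $H_a\cup W_a$. These are free bases of $M_1$. Indeed,
let $X$ be a member of $V$ or a neighbor of one, and let $X'\subseteq X$. If
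$X'\subseteq D$, then $|X'|\leq2$ and the inequality holds because $N$ is
simple. Otherwise its left side is at least $r-1$, with equality only if $X'$
lies in some $H_a\cup W_a$. In that case $|X'|\leq r-1$.

Choose $T\subseteq V$ as in Proposition~\ref{small-flats}. We ask in addition
that $T$ meet every family
\begin{equation}
\label{pinning-family}
\{J+x+w : J\in\mathcal J,\ w\in U\}\subseteq V
\end{equation}
in which, for some $a\geq1$,
\begin{enumerate}
\item[$\bullet$] $x\in D\setminus H_a$,
\item[$\bullet$] $\mathcal J$ consists of all but at most $tn^{r-3}$ of the
$(r-2)$-subsets of $W_a$, and
\item[$\bullet$] $U$ consists of all but at most $t$ elements of $W_0$.
\end{enumerate}
There are $\exp(O(n^{r-3}\log^4n))$ such families, and each has
$\Omega(n^{r-1})$ members. By Lemma~\ref{hitting-lemma}, $T$ meets all of them
with probability $1-o(1)$.

Remove $T$ from the bases of $M_1$, using Lemma~\ref{tighten-lemma}. The
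resulting matroid is loopless, and its restriction to $W_0$ is sparse paving of
rank $r$. Its proper flats thus have at most $r+|E\setminus W_0|\leq n/r$
elements, so it is uniformly dense. Let $M$ be a weak image of it as in
Proposition~\ref{minimal-prop}. Then $M$ avoids $T$, and it is connected by
Proposition~\ref{small-flats}(i).

We claim that $M|D=N$. By Proposition~\ref{small-flats}(ii), $W_a$ has rank at
least $r-1$ in $M$, while $H_a\cup W_a$ has rank at most $r-1$. So
$\tilde H_a:=\cl_M(W_a)$ is a hyperplane of $M$ containing $H_a$.

Suppose that $\tilde H_a$ contains some $x\in D\setminus H_a$. Let $\mathcal J$
consist of the $(r-2)$-subsets $J$ of $W_a$ with $J+x$ independent in $M$.
Since $x$ is not a loop, any other $J$ has an element $z\in\cl_M(J-z+x)$. This
closure has rank at most $r-2$, so there are at most $tn^{r-3}$ such $J$. Put
$U:=W_0\setminus\tilde H_a$. For $J\in\mathcal J$ the set $J+x$ spans
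$\tilde H_a$, so the whole family \eqref{pinning-family} consists of bases of
$M$. This is impossible, as it meets $T$.

Hence $\tilde H_a\cap D=H_a$ for all $a\geq1$. If $B$ is a base of $N$ and
$x\in B$, then $B-x$ lies in some $\tilde H_a$ that does not contain $x$. So
$B$ is a base of $M$, which proves the claim.

Finally, any matroid is a minor of a simple matroid of rank at least $3$:
perform two series extensions at each element, and add three coloops. The base
polytope of a minor of $M$ is a translate of a face of $Q(M)$.
\end{proof}

\section{Comparison to rigidity and to the quasisymmetric function}
\label{comparison-section}

Dress and Wenzel \cite{DW} call a matroid \emph{rigid} if all of its valuations
are trivial. This says that $Q(M)$ has no coherent decomposition (see
\cite{Speyer,OPS}), so
$$
\text{strongly indecomposable}\;\Longrightarrow\;\text{indecomposable}
\;\Longrightarrow\;\text{rigid}.
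$$
Our theorems therefore hold for all three notions. Dress and Wenzel proved
rigidity for binary matroids and for finite projective spaces of dimension at
least two. For later criteria and examples, see \cite{CR,OPS,BL}. Joswig and
Schr\"oter \cite{JS} built many \emph{coarsest} decompositions of hypersimplices
from split matroids, which concerns the opposite end of the refinement order.
We know of no earlier doubly exponential lower bound for the number of rigid
matroids.

Lafforgue \cite{Lafforgue} showed that a rigid matroid has only finitely many
realizations over a given field, up to projective equivalence; see also
\cite{BL}. It turns out that the typical number is zero.

\begin{corollary}
Among the indecomposable matroids on $n$ elements, the proportion that are
algebraic over some field tends to $0$. The same is true among rigid matroids.
\end{corollary}

\begin{proof}
A matroid that is algebraic in characteristic zero is representable
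\cite[\S 6.7]{Oxley}. A rigid matroid that is algebraic in positive
characteristic is representable, by Bollen, Draisma and Pendavingh \cite{BDP}.
Nelson \cite{Nelson} showed that at most $2^{n^3/4}$ matroids on $n\geq12$
elements are representable. Now apply Theorem~\ref{main-theorem}.
\end{proof}

Billera, Jia and Reiner \cite[\S 7]{BJR} certify indecomposability by showing
that the quasisymmetric function $F(M)$, taken modulo products, lies in the
Hilbert basis of the semigroup generated by all such functions. Ferroni and
Fink \cite{FF} study the related convex hull of all matroids in the valuative
group. There is also a labelled version of the semigroup. For a connected
matroid $M$ of rank $r$ on $E$, let $[M]$ be the indicator function of $Q(M)$,
taken modulo null sets of the hyperplane $\sum_e x_e=r$.

\begin{proposition}
The cone generated by the $[M]$ has at least $i(n,r)$ extreme rays. On the
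other hand, for fixed $r\geq3$, a single quasisymmetric function is equal to
$F(M)$ for $m(n,r)^{1-o(1)}$ different strongly indecomposable matroids $M$.
\end{proposition}

\begin{proof}
If $[M]$ does not span an extreme ray, then it is a positive combination of
other generators $[M_j]$. Comparing supports gives $Q(M)=\bigcup_jQ(M_j)$, so
$M$ is not strongly indecomposable.

For the second assertion, $F(M)$ is determined by Derksen's
$\mathcal G$-invariant \cite{Derksen}. That invariant is determined by the
numbers of complete flags of flats with prescribed cardinalities \cite{BK}. In
the proof of Theorem~\ref{fixed-rank-theorem} all proper flats have at most $t$
elements. So only $t^{r-1}$ of these numbers can be nonzero, and each is at
most $n^r$. Thus $F$ takes only $\exp(O(\log^{3r}n))$ values on the matroids
constructed there.
\end{proof}

Theorem~\ref{main-theorem} leaves a factor of $8$ between its bounds, and we
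have not treated ranks that grow with $n$ but stay away from $n/2$.

\begin{question}
Does $\log i(n)/\log m(n)$ converge, and if so, to what limit? Is
$\log i(n,r)/\log m(n,r)$ bounded away from $0$, uniformly in
$3\leq r\leq n-3$?
\end{question}

\section{Appendix: the count in middle rank}
\label{appendix}

\subsection{Sketch of the proof}
Throughout the appendix $r:=\lfloor n/2\rfloor$ and $n$ is large. All
asymptotic estimates are uniform in the other data.

Let $G:=\ZZ/(n-1)\ZZ$, let $E_0:=G\setminus\{0\}$, and let
$E:=E_0\sqcup\{u,v\}$. For $X\subseteq E$, let $\sigma(X)\in G$ be the sum of
the elements of $X\cap E_0$. Thus $u$ and $v$ are two copies of $0$. Choose
$c\in G$ so that
$$
\YY:=\{Y\subseteq E_0 : |Y|=r-1,\ \sigma(Y)=c\}
$$
is as large as possible. Then
\begin{equation}
\label{Y-size}
|\YY|\geq\frac1{n-1}\binom{n-2}{r-1}=\left(\frac14+o(1)\right)\frac1n\binom nr .
\end{equation}
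Let $\CC$ be the family of all $r$-subsets of $E$ with sum $c$. The only
adjacent pairs in $\CC$ are the pairs $Y+u,\,Y+v$ with $Y\in\YY$. Given
$\phi:\YY\to\{u,v\}$, we obtain a stable family $\CC_\phi\subseteq\CC$ by
keeping $Y+\phi(Y)$ from each such pair and discarding the other member.

\begin{remark}
Sets with a prescribed sum are the codes of Graham and Sloane \cite{GS}, and
the idea of counting matroids through such codes is Knuth's \cite{Knuth}.
Making one choice from each edge of an induced matching is a standard way to
produce many maximal stable sets; see for example \cite{CE}. The sum condition
alone could not give indecomposability. The zero-sum $r$-subsets of $\ZZ/n\ZZ$
are the nonbases of a cyclic subgroup of an elliptic normal curve of degree
$r$, and this configuration moves with the curve. The random family $T$ below
removes this difficulty.
\end{remark}

\begin{lemma}
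\label{T-lemma}
There is a family $T$ of $r$-subsets of $E$ such that
\begin{enumerate}
\item[(a)] distinct members of $T$ are at distance at least $7$,
\item[(b)] if $M$ has rank $r$ and avoids $T$, and $F\subseteq E$, then $M|F$
or $M/F$ has fewer than $n^{15}$ bases, and
\item[(c)] at least $n^{-16}\binom nr$ members of $T\setminus\CC$ contain $v$
but not $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join two $r$-sets when their distance is at most $6$, and apply
Lemma~\ref{hitting-lemma} with $\Delta=n^{12}$ and $p=n^{-13}$. This gives (a).

By \eqref{product}, for (b) it is enough that $T$ meet every family of $r$-sets
$\{A\cup A' : A\in\mathcal A,\ A'\in\mathcal A'\}$ in which $\mathcal A$ and
$\mathcal A'$ have disjoint supports and $n^{15}$ members each. There are at
most $2^{2n^{16}}$ such families, and each is missed with probability at most
$2e^{-n^{17}/2}$.

At least $\frac15\binom nr$ of the $r$-sets contain $v$, omit $u$, and lie
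outside $\CC$. Form from them at least $n^{-16}\binom nr$ disjoint blocks of
size $n^{15}$. Each block is missed with probability at most $2e^{-n^2/2}$, and
there are at most $2^n$ blocks. So (b) and (c) hold with probability $1-o(1)$.
\end{proof}

Fix such a $T$. The balls of radius $3$ about its members are disjoint, so
$|T|=O(n^{-6}\binom nr)$. Define the stable family
$$
S_\phi:=T\cup\{X\in\CC_\phi : X\text{ is not adjacent to a member of }T\}.
$$

\begin{theorem}
\label{recovery-theorem}
At least half of the functions $\phi$ have the following property. If $M$ is a
uniformly dense matroid of rank $r$ on $E$ that avoids $S_\phi$, then $M$ is
connected, and for all but $o(|\YY|)$ of the sets $Y\in\YY$, the only nonbase
among $Y+u$ and $Y+v$ is $Y+\phi(Y)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main-theorem}, assuming
Theorem~\ref{recovery-theorem}]
For each such $\phi$, apply Proposition~\ref{minimal-prop} to $M_{S_\phi}$.
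This gives a connected, strongly indecomposable matroid $M$. The function
$\phi$ agrees in all but $o(|\YY|)$ places with a function read off from $M$,
so each $M$ arises from $2^{o(|\YY|)}$ functions. Hence
$\log_2 i(n,r)\geq(1-o(1))|\YY|$, and \eqref{Y-size} applies.
\end{proof}

Call an $r$-set \emph{special} if it lies in $\CC\cup T$. To a base $B$ of $M$
we attach an array with rows $x\in B$ and columns $y\in E\setminus B$. Call
$(x,y)$ a \emph{zero} of $B$ if $B-x+y$ is not a base. The nonzero positions
are the relations of the poset $P_B$ in \cite[\S 5]{BJR}. The proof of
Theorem~\ref{recovery-theorem} has four steps.

\medskip
\noindent\emph{Step 1.} Use $T$ to show that every base has $o(n^2)$ zeros, and
that bases are not exponentially rare.

\medskip
\noindent\emph{Step 2.} Show that $S_\phi$ is well distributed near all but an
exponentially small fraction of the $r$-sets.

\medskip
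\noindent\emph{Step 3.} Show that, where $S_\phi$ is well distributed, one zero
at a nonspecial position would force too many others.

\medskip
\noindent\emph{Step 4.} Propagate this conclusion from one base to almost all
$r$-sets.

\subsection{Every base has few zeros}
Let $\Lambda$ be the family of $r$-sets that contain $u$ but not $v$.

\begin{lemma}
\label{few-zeros}
Let $M$ be a uniformly dense matroid of rank $r$ that avoids $T$. Then
\begin{enumerate}
\item[(i)] every base of $M$ has $o(n^2)$ zeros, and
\item[(ii)] at least $e^{-O(\log^2n)}|\Lambda|$ members of $\Lambda$ are bases.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that a contraction $M/F$ of rank $j$ has at least $2^{j/3}$
bases. Uniform density provides a random base of $M$ that contains each element
with probability $r/n\leq2/3$. It contains a base of $M/F$. Given a base $B_0$
of $M/F$, averaging therefore yields a base $B_1$ of $M/F$ with
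$|B_0\setminus B_1|\geq j/3$. For each $I\subseteq B_0\setminus B_1$, the set
$I\cup(B_0\cap B_1)$ extends to a base by elements of $B_1$, and these bases
are distinct. The same argument in the dual shows that $M|F$ has at least
$2^{j/3}$ bases if $F$ has nullity $j$. With $L:=\lceil45\log_2n\rceil$,
Lemma~\ref{T-lemma}(b) now gives:
\begin{equation}
\label{corank-nullity}
\text{no subset of $E$ has both corank and nullity at least $L$.}
\end{equation}

For (i), let $Z^*$ be the union of the cocircuits of size at most $\sqrt n$.
Suppose that $|Z^*|>L\sqrt n$. Then we can choose $L$ of these cocircuits, none
contained in the union of the earlier ones. The complement of their union has
corank at least $L$ and nullity at least $n-r-L\sqrt n$, contrary to
\eqref{corank-nullity}. So $|Z^*|\leq L\sqrt n$. Dually, the union $Z$ of the
circuits of size at most $\sqrt n$ has at most $L\sqrt n$ elements.

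Suppose that a base $B$ has an all-zero subarray with $31$ rows
$R\subseteq B\setminus Z^*$ and $31$ columns $K\subseteq E\setminus(B\cup Z)$.
Put $F:=(B\setminus R)\cup K$. Then $B\setminus R$ is a base of $M|F$, and $R$
is a base of $M/F$. Every cocircuit of $M/F$ is a cocircuit of $M$ that meets
$R$, so it has more than $\sqrt n$ elements. By Lemma~\ref{greedy-lemma}, $M/F$
has at least $n^{31/2}/31!\geq n^{15}$ bases. Every circuit of $M|F$ meets $K$,
so the same bound holds for $(M|F)^*$, and hence for $M|F$. This contradicts
Lemma~\ref{T-lemma}(b).

By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, an $n$-vertex graph
with no $K_{31,31}$ has $O(n^{2-1/31})$ edges. Only $O(n^{3/2}\log n)$
positions lie in a row from $Z^*$ or a column from $Z$. This proves (i).

For (ii), build an independent set of size $r-L$ in $E-v$ one element at a
time, starting with $u$. When it has $k<r-L$ elements, \eqref{corank-nullity}
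leaves at least $n-k-L$ choices for the next one. We obtain at least
$\binom{n-L-1}{r-L-1}\geq3^{-L-1}\binom nr$ different sets. Each extends to a
base in $\Lambda$, because $v$ is not a coloop, and a base contains at most
$n^L$ of them.
\end{proof}

This completes Step 1.

\subsection{Typical sets}
Given $\phi$, call an $r$-set $X$ \emph{typical} if the following hold.
\begin{enumerate}
\item[(T1)] Either $X$ is special, or it is adjacent to at least $n/10$ members
of $S_\phi$.
\item[(T2)] Let $y\notin X$, and let $X=R\sqcup R'$ with $|R|,|R'|\geq n/50$.
Then for some $x'\in R'\cap E_0$, at least $n/400$ members of $S_\phi$ are
neighbors of $X':=X-x'+y$ of the form $X'-x+w$ with $x\in R$.
\item[(T3)] Condition (T2) holds for the set $E\setminus X$ and the family of
complements of the members of $S_\phi$.
\end{enumerate}

\begin{lemma}
\label{typical-lemma}
There is a constant $\gamma>0$ such that, for at least half of the functions
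$\phi$, the proportion of $r$-sets that are not typical is at most
$e^{-\gamma n}$.
\end{lemma}

\begin{proof}
Choose $X$ and $\phi$ independently and uniformly at random. By Markov's
inequality, it suffices to show that $X$ is typical with probability
$1-e^{-\Omega(n)}$.

Put $W:=E_0\setminus X$. With probability $1-e^{-\Omega(n)}$ we have
\begin{align}
|\{x\in X\cap E_0 : x+d\in W\}|&\geq0.24\,n
&&\text{for all }d\in G\setminus\{0\},\label{differences}\\
\Bigl|\sum_{w\in W}\chi(w)\Bigr|&\leq n/1000
&&\text{for all nontrivial characters $\chi$ of $G$.}\label{characters}
\end{align}
Indeed, if membership in $X$ is decided by independent fair coins, then the
count in \eqref{differences} has mean $n/4+O(1)$ and the sum in
\eqref{characters} has mean $O(1)$. One coin changes either by at most $2$, so
the bounded differences inequality applies. Conditioning on $|X|=r$ costs a
factor $O(\sqrt n)$. Fix an $X$ that satisfies \eqref{differences} and
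\eqref{characters}.

Distinct members of $\CC$ that have the same intersection with $\{u,v\}$ belong
to $\CC_\phi$ independently, each with probability at least $1/2$. Also, at
most one member of $T$ is within distance $3$ of $X$.

For (T1), let $X$ be nonspecial and take $d=c-\sigma(X)$ in
\eqref{differences}. This gives at least $0.24\,n$ neighbors of $X$ in $\CC$,
all meeting $\{u,v\}$ as $X$ does. With probability $1-e^{-\Omega(n)}$, at
least $0.11\,n$ of them lie in $\CC_\phi$. Two distinct $r$-sets have at most
four common neighbors in a stable family, and $X\notin T$. So at most four of
these neighbors are lost in passing to $S_\phi$.

For (T2), fix $y$, $R$ and $R'$. Let $a,a'\geq n/51$ be the sizes of
$R\cap E_0$ and $R'\cap E_0$, and put $d:=c-\sigma(X+y)$. Consider the pairs
$x\in R\cap E_0$, $x'\in R'\cap E_0$ for which the group element $w:=x+x'+d$
lies in $W$. By Fourier inversion, \eqref{characters}, the Cauchy--Schwarz
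inequality and Parseval's identity, their number is at least
$$
\frac{|W|}{|G|}\,aa'-\frac{n}{1000}\sqrt{aa'}\;\geq\;(0.449-o(1))\,aa'.
$$
At most $n$ pairs have $w=y$. The others give distinct members $X-x'+y-x+w$ of
$\CC$, all with the same intersection with $\{u,v\}$. With probability
$1-e^{-\Omega(n^2)}$, at least $aa'/5$ of them lie in $\CC_\phi$, so we may
take a union bound over all $y$ and $R$. These sets are at distance $2$ from
$X$, so at most $n$ of them are lost in passing to $S_\phi$. Some $x'$
therefore accounts for at least $a/6\geq n/400$ members of $S_\phi$.

The complements of the members of $\CC$ are the $(n-r)$-sets with sum
$\sigma(E)-c$, and complementation preserves distances. So the same argument
proves (T3).
\end{proof}

This completes Step 2. From now on we fix a $\phi$ as in
Lemma~\ref{typical-lemma}, and a uniformly dense matroid $M$ of rank $r$ that
avoids $S_\phi$.

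\subsection{The zeros of a typical base}
Call a row or column of a base \emph{heavy} if it contains at least $n/50$
zeros. By Lemma~\ref{few-zeros}(i), every base has $o(n)$ heavy rows and
columns.

\begin{lemma}
\label{local-lemma}
Let $B$ be a base of $M$, all of whose neighbors are typical.
\begin{enumerate}
\item[(i)] If $(x,y)$ is a zero whose row and column are not heavy, then
$B-x+y$ is special.
\item[(ii)] Let $B':=B-x'+y$ be a base with $\{x',y\}\neq\{u,v\}$, and let $R$
be the set of rows of $B$ that have a zero in column $y$. Then only $o(n)$
members of $S_\phi$ are neighbors of $B'$ of the form $B'-x+w$ with $x\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the set $X:=B-x+y$ has rank $r-1$ and contains a unique circuit $C$.
The elements of $X\setminus C$ index zeros in column $y$, and the elements of
$\cl(X)\setminus X$ index zeros in row $x$. So both sets have fewer than $n/50$
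elements. A neighbor $X-a+b$ is a base unless $a\notin C$ or $b\in\cl(X)$.
Since $S_\phi$ is stable and contains no bases, fewer than $n/25$ of its
members are adjacent to $X$. By (T1), $X$ is special.

For (ii), let $X:=B'-x+w\in S_\phi$ with $x\in R$. Distinct such $X$ have
distinct $x$'s and distinct $w$'s. After discarding $o(n)$ of them we may
assume that
\begin{enumerate}
\item[$\bullet$] $w\neq x'$, so that $w$ is a column of $B$,
\item[$\bullet$] neither row $x$ nor column $w$ of $B$ is heavy, and
\item[$\bullet$] neither $X$ nor $B-x+w$ belongs to $T$.
\end{enumerate}
We show that no $X$ remains. Since $y\in\cl(B-x)$, the independent set $B'-x$
spans the hyperplane $\cl(B-x)$. As $X$ is not a base, $w$ lies in this
hyperplane. So $(x,w)$ is a zero of $B$, and (i) shows that $B-x+w\in\CC$. But
$X\in\CC$ as well, and $X$ is obtained from $B-x+w$ by exchanging $x'$ for $y$.
This forces $\{x',y\}=\{u,v\}$, a contradiction.
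\end{proof}

\begin{lemma}
\label{heavy-lemma}
Let $B$ be a base such that every $r$-set within distance $2$ of $B$ is
typical. If column $y$ is heavy, then $y\in\{u,v\}$ and $\{u,v\}$ is a circuit.
If row $x$ is heavy, then $x\in\{u,v\}$ and $\{u,v\}$ is a cocircuit.
\end{lemma}

\begin{proof}
Let column $y$ be heavy, let $R$ be the set of its zero rows, and put
$R':=B\setminus R$. Then $R'+y$ is a circuit, and $R'\neq\emptyset$ because $M$
is loopless. If $|R'|\geq n/50$, then (T2) contradicts
Lemma~\ref{local-lemma}(ii). So $|R'|<n/50$.

Suppose that $R'+y\neq\{u,v\}$. Choose $x'\in R'$ with $\{x',y\}\neq\{u,v\}$,
and put $B':=B-x'+y$. The bases $B$ and $B'$ have different sums and do not lie
in $T$, so one of them is nonspecial. Column $x'$ of $B'$ has the same set $R$
of zero rows, and Lemma~\ref{local-lemma} applies to both bases. We may
therefore assume that $B'$ is the nonspecial one. By (T1), at least $n/10$
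members of $S_\phi$ are neighbors $B'-x+w$ of $B'$. Fewer than $n/50$ of them
have $x\notin R$. This contradicts Lemma~\ref{local-lemma}(ii).

The statement about rows follows by applying Lemma~\ref{local-lemma} and the
argument just given to $M^*$ and the complementary families, with (T3) in place
of (T2).
\end{proof}

This completes Step 3.

\subsection{Propagation}
Call $X\in\Lambda$ \emph{clean} if every $r$-set within distance $3$ of $X$ is
typical. Call $X$ \emph{safe} if it is clean and all of its nonspecial
neighbors in $\Lambda$ are bases. Exchanges within $\Lambda$ involve only
elements of $E_0$, so Lemmas~\ref{local-lemma}(i) and \ref{heavy-lemma} give
the following.

\begin{enumerate}
\item[$(*)$] If $B\in\Lambda$ is a base that is equal or adjacent to a clean
set, then all nonspecial neighbors of $B$ in $\Lambda$ are bases.
\end{enumerate}

\begin{lemma}
\label{safe-lemma}
All but $e^{-\Omega(n)}|\Lambda|$ members of $\Lambda$ are safe, and every
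nonspecial safe set is a base.
\end{lemma}

\begin{proof}
A family of pairwise adjacent sets in $\Lambda$ contains at most two special
sets, one from $\CC$ and one from $T$.

Let $X$ be clean. Its neighbors $X-x+y$ in $\Lambda$ form a grid, in which two
sets in the same row or column are adjacent. Given two nonspecial sets of the
grid, there is a column that meets both of their rows in nonspecial sets. So
the nonspecial neighbors of $X$ in $\Lambda$ induce a connected graph. By
$(*)$, if one of them is a base, then $X$ is safe.

Two adjacent members of $\Lambda$ have a common nonspecial neighbor in
$\Lambda$. Hence a clean neighbor of a safe set is safe. A clean base is safe
by $(*)$. It follows that any path of clean sets in $\Lambda$ that starts at a
base ends at a safe set.

Choose $X_0,X_1\in\Lambda$ independently and uniformly, and then choose
uniformly a shortest path between them in $\Lambda$. This distribution is
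invariant under permutations of $E_0$, so each member of $\Lambda$ lies on the
path with probability at most $n/|\Lambda|$. The proportion of $\Lambda$ that
is not clean is $O(n^6e^{-\gamma n})$. So the whole path is clean with
probability $1-e^{-\Omega(n)}$. By Lemma~\ref{few-zeros}(ii), this remains true
if we condition on $X_0$ being a base, and $X_1$ is then still uniform. This
proves the first assertion.

Finally, a safe set $X$ has a neighbor $B\in\Lambda$ that is a base. If $X$ is
nonspecial, then $(*)$ applied to $B$ shows that $X$ is a base.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recovery-theorem}]
By Lemmas~\ref{T-lemma}(c) and \ref{safe-lemma}, some $Z\in T\setminus\CC$
contains $v$ but not $u$ and has $Z-v+u$ safe. The set $Z-v+u$ is nonspecial,
so it is a base, while $Z$ is not. Thus the transposition of $u$ and $v$ is not
an automorphism of $M$. In particular, $\{u,v\}$ is neither a circuit nor a
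cocircuit.

By Lemma~\ref{heavy-lemma}, a base adjacent to a clean set now has no heavy row
or column. Such bases exist, and the nonzero positions of any one of them form
a connected bipartite graph on $E$. So $M$ is connected.

Let $Y\in\YY$ be such that $X:=Y+u$ is safe. We claim that $Y+u$ or $Y+v$ is a
base. At most one neighbor of $X$ lies in $T$, so we can choose $y\in Y$ and
$x\in E_0\setminus Y$ such that none of
$$
B:=X-y+x,\qquad X-u+x,\qquad X-y+v
$$
lies in $T$. None of them has sum $c$, so all three are nonspecial. The first
is a base because $X$ is safe. The other two are its neighbors $B-u+y$ and
$B-x+v$, so they are bases by Lemma~\ref{local-lemma}(i). Hence $Y$ is
independent and $Y+u+v$ is spanning, which proves the claim.

The set $Y+\phi(Y)$ lies in $S_\phi$, and so is a nonbase, unless it is
adjacent to a member of $T$. The number of $Y\in\YY$ for which it is so
adjacent, or for which $Y+u$ is not safe, is at most
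$$
n|T|+e^{-\Omega(n)}\binom nr=o(|\YY|).
$$
For every other $Y$, exactly one of $Y+u$ and $Y+v$ is a nonbase, namely
$Y+\phi(Y)$.
\end{proof}

\end{document}
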